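\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Genuine events behind pseudo events: an optimal way to measure
the index of memory beyond memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the power index $\mu'$ of genuine renewal events
can be measured when they are hidden by pseudo events. In a solvable model
we prove that diffusion entropy yields $\delta=1/(\mu'-1)$ for $2<\mu'<3$,
but that an arbitrarily weak Gaussian modulation with a larger Hurst
exponent replaces $\delta$ by that exponent. We then show that a further
coarse graining reproduces the statistics of the long hidden waiting times.
The resulting estimate of $\mu'$ is consistent for every $\mu'>1$, even with
long-range correlated, periodic or drifting pseudo events. Its error has the
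order that is optimal for an observer who sees the genuine events directly,
up to a subpolynomial factor in a boundary case. For $\mu'>2$ we also obtain
Gaussian error bars.
\end{abstract}
\maketitle

Anomalous scaling in a physiological record is often read as the trace of
unpredictable events hidden among many irrelevant ones. Allegrini
\emph{et al.}~\cite{source} made this reading quantitative. They found
numerically that the Diffusion Entropy (DE) method~\cite{de} returns
$\delta=1/(\mu'-1)$, with $\mu'$ the waiting-time index of the genuine
events, even when the visible waiting times are dominated by pseudo events.
They called the effect \emph{memory beyond memory} and used it to classify
heartbeat records. This letter first shows where that rule holds and where it
fails. It then gives a method that works in both situations, and proves that
no method can have an essentially smaller error.

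Let us begin with the genuine events. Let $(L_j,V_j)$, $j\ge1$, be
independent and identically distributed pairs, with $L_j$ a positive integer
and $V_j$ real. The two members of a pair may be dependent. Events occur at
$t_j=L_1+\dots+L_j$, with $t_0=0$. The sites $t_{j-1}<t\le t_j$ form the
$j$th \emph{epoch}, on which we set $V(t)=V_j$. We observe only
\begin{equation}
\xi_t=V(t)+r_t,\qquad t=1,\dots,N,
\end{equation}
where $r_t$ collects the pseudo events. Put $\alpha=\mu'-1>0$ and
$a=\min(1,\alpha)$. We assume that $\Psi(u)=P(L>u)$ obeys
\begin{equation}\label{tail}
|\Psi(u)-cu^{-\alpha}|\le C_0u^{-\alpha-\gamma},\qquad u\ge1,
\end{equation}
with $c>0$ and $0<\gamma\le a$. The survival probability
$[T/(T+\tau)]^{\alpha}$ of Ref.~\cite{source}, with $\tau$ rounded up,
satisfies this with $\gamma=a$. Below, brackets denote expectations, $C$ is
a constant that may change from line to line, and $O_P$, $o_P$ denote orders
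in probability as $N\to\infty$.

To see what the DE method measures, take $\alpha>1$ and the stationary
version of the epochs. Let the $V_j$ be independent of the lengths, with a
bounded density on $[1/4,1/2]$. Let $Y_t$ be an independent fractional
Gaussian noise of unit variance and Hurst exponent $1/2<H<1$. Given $V$ and
$Y$, let the $\xi_t$ be independent 0's and 1's, a 1 having probability
\begin{equation}\label{bern}
q_t=V(t)+g(Y_t),\qquad g(y)=\frac{\sigma}{1+e^{-y}},
\end{equation}
with $0\le\sigma\le1/4$. The diffusion entropy $S(l)$ is the Shannon entropy
of $X=\xi_1+\dots+\xi_l$.

\emph{Result 1. The limit $\delta=\lim S(l)/\ln l$ exists, and}
\begin{equation}\label{delta}
\delta=\begin{cases}\max(1/2,\,1/\alpha),&\sigma=0,\\
\max(H,\,1/\alpha),&\sigma>0.\end{cases}
\end{equation}
\emph{If instead $V(t)$ is constant and $\sigma>0$, then $\delta=H$.}

\emph{Proof.} Add to $X$ an independent variable uniform on $(-1/2,1/2)$.
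The sum has differential entropy $S(l)$. Since the Laplace law maximizes
entropy at given mean absolute deviation,
\[
S(l)\le\ln\big[2e\big(\av{|X-\av{X}|}+1/2\big)\big].
\]
Put $\Lambda=\sum_{t\le l}q_t$, so that $\av{(X-\Lambda)^2}\le l/4$. The
correlations $\rho_i$ of $Y$ are positive, and the Hermite expansion gives
${\rm Cov}[g(Y_0),g(Y_i)]\le\rho_i{\rm Var}\,g(Y_0)$. Hence
${\rm Var}\sum_{t\le l}g(Y_t)\le\sigma^2l^{2H}$. Let $\ell_j$ be the overlap
of epoch $j$ with the window. For $1<s<\min(\alpha,2)$, the mean absolute
deviation of $\sum_{t\le l}V(t)$ is at most
\[
\Big\langle\big(\textstyle\sum_j\ell_j^2\big)^{1/2}\Big\rangle
\le\Big\langle\sum_j\ell_j^s\Big\rangle^{1/s}
\le\big(l\av{L^s}/\av{L}\big)^{1/s}.
\]
The last step holds because the epoch covering a given site has the
size-biased law. Letting $s\uparrow\min(\alpha,2)$ proves the upper bounds.

For the lower bounds write $S(l)=S[X|q]+I(X;q)$, with $I$ the mutual
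information. As $1/4\le q_t\le3/4$, we have
$|1-q_t+q_te^{i\omega}|^2\le1-3\omega^2/(4\pi^2)$ for $|\omega|\le\pi$.
Fourier inversion gives $\max_xP(X=x|q)\le Cl^{-1/2}$, so
$S[X|q]\ge\frac12\ln l-C$. With $h$ the differential entropy,
\[
I(X;q)\ge I(X;\Lambda)\ge h[\Lambda]-h[\Lambda-X]
\ge h[\Lambda]-\tfrac12\ln l-C.
\]
Therefore $S(l)\ge\max\{\frac12\ln l,h[\Lambda]\}-C$.

Conditioning cannot increase $h$. Condition first on everything except the
level of the epoch with the largest overlap. This gives
$h[\Lambda]\ge h[V_1]+\av{\ln\ell_{\max}}$. With probability tending to one,
the window contains the first $\lfloor l/2\av{L}\rfloor$ complete epochs,
and one of them is longer than $l^\theta$, for any fixed $\theta<1/\alpha$.
Thus $\liminf h[\Lambda]/\ln l\ge1/\alpha$.

If $\sigma>0$, put $Z=l^{-H}\sum_{t\le l}Y_t$ and $A_t=\av{Y_tZ}$. Since
$\rho_i\sim H(2H-1)i^{2H-2}$, we have $A_t\ge l^{H-1}/C$. The variables
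$Y_t-A_tZ$ are independent of the standard Gaussian $Z$. Given them and $V$,
$\Lambda$ is an increasing function of $Z$. A change of variables and
Jensen's inequality give
\begin{align*}
h[\Lambda]&\ge h[Z]+\Big\langle\ln\sum_{t\le l}A_tg'(Y_t)\Big\rangle\\
&\ge H\ln l+\av{\ln g'(Y_0)}-C,
\end{align*}
and the last expectation is finite. $\square$

The first line of Eq.~(\ref{delta}) is the rule of Ref.~\cite{source}, which
is blind to $\mu'>3$. The second shows that the rule fails for any
$\sigma>0$ as soon as $H>1/\alpha$. Moreover, with $V$ constant the distances
between 1's have an exponentially bounded tail, and yet $\delta=H$. A mismatch
between $\delta$ and the visible waiting times is therefore not a proof of
hidden events.

Let us now introduce a method free from these limitations. Choose an integer
window $w$ and a threshold $\eta>0$. For a sequence $f$ and $w\le t\le N-w$,
define
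\begin{equation}
D_tf=\frac1w\sum_{i=1}^w\big(f_{t+i}-f_{t+1-i}\big).
\end{equation}
We place a \emph{marker} at every $t$ with $|D_t\xi|>\eta$. The markers cut
$[0,N]$ into \emph{gaps} of lengths $G_i$. With $\ln^+=\max(\ln,0)$, we set
\begin{gather}
K(u)=\#\{i:G_i>u\},\qquad Q(u)=\sum_i\ln^+\frac{G_i}{u},\nonumber\\
\hat\alpha(u)=K(u)/Q(u).\label{est}
\end{gather}
The estimate of $\mu'$ is $1+\hat\alpha$. We need two conditions, in which
$w$, $\eta$ and a number $p>0$ may depend on $N$, with $w$ and $1/p$ equal
to $N^{o(1)}$:
\begin{align}
&P\big(\max_t|D_tr|\le\eta\big)\to1,\tag{A}\\
&P\big(L_1\ge w,\ L_2\ge w,\ |V_1-V_2|>2\eta\big)\ge p.\tag{B}
\end{align}
Nothing else is assumed about $r$. It need not be stationary, mixing, or
independent of the genuine events.

The single choice $w=\lceil e^{\sqrt{\ln N}}\rceil$, $\eta=1/\ln N$ makes
(A) true for any finite sum of terms of the following kinds.

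(i) Uniformly bounded noise that is conditionally independent and centered.
Hoeffding's inequality gives $P(|D_tr|>x)\le2e^{-wx^2/C}$.

(ii) A Lipschitz function of fractional Gaussian noise with any $H<1$. Here
$D_tr$ is centered, with Lipschitz constant $Cw^{-1/2}$, and the covariance
matrix of $2w$ consecutive values of the noise has norm at most
$Cw^{\max(0,2H-1)}$. Gaussian concentration gives
$P(|D_tr|>x)\le2\exp[-w^{\min(1,2-2H)}x^2/C]$.

(iii) A bounded signal of fixed period, or a drift $f(t/N)$ with $f$
H\"older continuous. Both have $\max_t|D_tr|=o(\eta)$.

In (i) and (ii) the bounds are $o(1/N)$ when $x$ is a fixed fraction of
$\eta$, so a union bound applies. Condition (B) holds with
$p=\Psi(w)^2/C$ whenever $V_1$ is nonconstant and independent of $L_1$. In
particular the model of Eq.~(\ref{bern}) is covered for all $\sigma$ and $H$.

The two-variable mixture of Ref.~\cite{source} is also covered, with the
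convention that the slow clock restarts whenever the fast particle is
reinjected at random. A random patch length $\tau_j\in\{1,2,\dots\}$ is then
repeated $L_j=\lceil\Theta_j/\tau_j\rceil$ times, where the independent slow
time $\Theta_j$ has survival probability $[T/(T+\Theta)]^\alpha$. Each entry
of the series is kept with probability $\epsilon>0$, and otherwise replaced by
an independent draw. Let $\xi_t=1$ if the $t$th entry equals 1, and
$\xi_t=0$ otherwise. Then $V_j=\epsilon\,1_{\{\tau_j=1\}}$, and $r$ is a
constant plus a term of kind (i). The function
$\Psi(u)=\av{[T/(T+\tau\lfloor u\rfloor)]^\alpha}$ obeys Eq.~(\ref{tail})
with $\gamma=a$. The event $\tau_1=1$, $\tau_2=2$, $\Theta_1>w$,
$\Theta_2>2w$ gives (B) with $p=w^{-2\alpha}/C$.

The markers cannot resolve individual events, since a typical epoch is much
shorter than $w$. Nevertheless they reproduce the statistics of the long
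epochs. No marker falls deep inside an epoch, while a long succession of
epochs almost certainly produces one. To make this precise, let
$\nu=\min\{j:t_j\ge N\}$ and $n=N/\av{\min(L,N)}$. Truncating the $L_j$ at
$N$ does not change $\nu$, so Wald's identity and Markov's inequality give
\begin{equation}\label{nu}
\av{\nu}\le2n,\qquad P(\nu\le xn)\le x.
\end{equation}
Thus $n$ is the typical number of genuine events. We have $n=N^{a+o(1)}$,
$n\le1/\Psi(N)$, and $n\sim N/\av{L}$ if $\alpha>1$. Let $K^\circ$ and
$Q^\circ$ be the quantities of Eq.~(\ref{est}) computed from the true lengths
$L_1,\dots,L_\nu$. Finally put $M=2\lceil2p^{-1}\ln N\rceil$,
$m=M+w=N^{o(1)}$, and
\begin{equation}
k=nu^{-\alpha},\qquad b(u)=u^{-\gamma}+m^{\alpha+1}u^{-a}\ln u.
\end{equation}

\emph{Result 2. Under Eq.~(\ref{tail}), (A) and (B), there is an event
$\Omega$ with $P(\Omega)\to1$ such that, for large $N$ and $2wm<u\le N$,}
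\begin{equation}\label{close}
\big\langle\big(|K-K^\circ|+|Q-Q^\circ|\big)1_\Omega\big\rangle
\le C\,[\ln N+k\,b(u)].
\end{equation}

\emph{Proof.} Call $j$ \emph{good} if $L_j,L_{j+1}\ge w$ and
$|V_j-V_{j+1}|>2\eta$. Indices of equal parity are good independently. Hence
the probability that some block of $M$ consecutive indices, starting at or
before $N$, has no good index is at most $N(1-p)^{M/2}\le1/N$. Let $\Omega$
be the event that no such block exists and that $\max_t|D_tr|\le\eta$. On
$\Omega$ two facts hold.

First, the \emph{core} $[t_{j-1}+w,\,t_j-w]$ of an epoch contains no marker,
because $D_tV=0$ there.

Second, a gap overlaps at most $m$ epochs. Indeed, if $j$ is good and
$t_j\le N-w$, then $t_j$ is a marker. So the interior of a gap contains fewer
than $M$ events with $t_j\le N-w$, and fewer than $w$ later ones.

Each epoch $j<\nu$ with $L_j>u+2w$ has its core inside a gap longer than $u$.
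Two cores can share a gap only if their indices differ by less than $m$.
Keeping the last such core in each gap, we find
\[
K^\circ-K\le1+\sum_{j\le\nu}\big(1_{E_j}+1_{E'_j}\big),
\]
where
\begin{align*}
E_j&=\{u<L_j\le u+2w\},\\
E'_j&=\{L_j>u,\ \max_{1\le i\le m}L_{j+i}>u\}.
\end{align*}

Conversely, take a gap longer than $u$, other than the last gap. It overlaps
some epoch $j\le\nu$ by more than $u/m>2w$. Its end points cannot lie in the
core of that epoch, so it contains the core. Different gaps therefore give
different $j$. The gap is no longer than $L_j+R_j$, where $R_j$ is the total
length of the $m$ epochs on either side. (For this purpose we extend the
sequence $L_j$ to $j\le0$ by independent copies.) Hence
\begin{gather*}
K-K^\circ\le1+\sum_{j\le\nu}1_{E''_j},\\
E''_j=\{u/m<L_j\le u<L_j+R_j\}.
\end{gather*}

Each of the three events depends only on the $L_i$ with $i\ge j-m$. It is
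thus independent of $\{j-m\le\nu\}$, which is implied by $j\le\nu$. The
expected number of its occurrences is at most $\av{\nu}+m\le3n$ times its
probability.

By Eq.~(\ref{tail}), $P(E_j)\le Cu^{-\alpha}(w/u+u^{-\gamma})$ and
$P(E'_j)\le Cmu^{-2\alpha}$. For $E''_j$ we condition on $R_j=R$. If
$R\le u/2$, the conditional probability is at most
\[
\Psi(u-R)-\Psi(u)\le Cu^{-\alpha}(R/u+u^{-\gamma}).
\]
If $R>u/2$, it is at most $\Psi(u/m)\le Cm^\alpha u^{-\alpha}$. In both cases
it is at most $Cu^{-\alpha}[u^{-\gamma}+m^\alpha\min(R,u)/u]$. Moreover,
\[
\av{\min(R_j,u)}\le2m\av{\min(L,u)}\le Cmu^{1-a}\ln u.
\]
All three probabilities are therefore at most $Cu^{-\alpha}b(u)$, and
\[
\av{|K(u)-K^\circ(u)|1_\Omega}\le C+Cnu^{-\alpha}b(u).
\]
Now $Q(u)=\int_u^NK(s)\,ds/s$ and $Q^\circ(u)=\int_u^\infty K^\circ(s)\,ds/s$.
Integrating the last bound over $[u,N]$ gives $C[\ln N+kb(u)]$. The range
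$s>N$ contributes at most $CnN^{-\alpha}\le C$ in expectation. $\square$

We can now evaluate the error. The threshold $u$ can be chosen from the data,
knowing $\gamma$ but not $\alpha$, $H$ or $\epsilon$. Let $\hat u$ be the
smallest power of two with $K(u)\le u^{2\gamma}$.

\emph{Result 3. Under the same assumptions, for every $\alpha>0$ and
$\gamma<a$,}
\begin{equation}\label{rate}
\hat\alpha(\hat u)-\alpha=O_P\big(n^{-\gamma/(\alpha+2\gamma)}\big).
\end{equation}
\emph{For $\gamma=a$ this holds with an extra factor
$m^{\alpha+1}\ln N=N^{o(1)}$. If $\alpha>1$, $\gamma\le1$ and $u=N^\theta$,
with $1/(\alpha+2\gamma)<\theta<1/\alpha$, then in distribution}
\begin{equation}\label{clt}
\sqrt{K(u)}\;\frac{\hat\alpha(u)-\alpha}{\alpha}\to{\cal N}(0,1).
\end{equation}

\emph{Proof.} Let $u$ be deterministic, with $u$ and $k$ both growing at
least as a power of $N$. Then $2wm<u\le N$ for large $N$, $b(u)\to0$ and
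$\ln N=o(\sqrt k)$. Integration by parts in Eq.~(\ref{tail}) gives, for
$i=0,1,2,3$,
\begin{equation}\label{mom}
\av{\ln^i(L/u)\,1_{\{L>u\}}}
=i!\,\alpha^{-i}cu^{-\alpha}[1+O(u^{-\gamma})].
\end{equation}
By Wald's second identity, $\sum_{j\le\nu}[\varphi(L_j)-\av{\varphi}]$ has
mean square $\av{\nu}{\rm Var}\,\varphi$ for any square-integrable $\varphi$.
Applying this to $K^\circ$ and $Q^\circ$, and using Eq.~(\ref{close}), we
find that both $K$ and $\alpha Q$ equal
\begin{equation}\label{both}
c\nu u^{-\alpha}+O_P\big(\sqrt k+kb(u)\big).
\end{equation}
By Eq.~(\ref{nu}), $\nu/n$ is bounded away from $0$ and $\infty$ in
probability. Therefore
\begin{equation}\label{err}
\hat\alpha(u)-\alpha=\frac{K-\alpha Q}{Q}=O_P\big(k^{-1/2}+b(u)\big).
\end{equation}

Put $u_*=n^{1/(\alpha+2\gamma)}$. At $u=xu_*$, with $x$ fixed,
Eq.~(\ref{both}) gives
$K/u^{2\gamma}=x^{-\alpha-2\gamma}[c\nu/n+o_P(1)]$. Since $K(u)/u^{2\gamma}$
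is nonincreasing, the probability that $u_*/B<\hat u\le2Bu_*$ is as close to
one as we wish when $B$ and then $N$ are large. This range contains a bounded
number of powers of two. Equation~(\ref{err}) applies to each of them, with
$k^{-1/2}$ of order $u_*^{-\gamma}$. The error is thus $O_P(b(u_*))$, which
proves the first two claims.

For the third, $\sqrt k\,b(u)\to0$. Take
$\varphi(L)=1_{\{L>u\}}-\alpha\ln^+(L/u)$. Equation~(\ref{mom}) gives
$\av{\varphi}=O(u^{-\alpha-\gamma})$, $\av{\varphi^2}\sim cu^{-\alpha}$ and
$\av{|\varphi|^3}\le Cu^{-\alpha}$. By Eq.~(\ref{close}),
\[
K-\alpha Q=\sum_{j\le\nu}[\varphi(L_j)-\av{\varphi}]+o_P(\sqrt k).
\]
The elementary renewal theorem gives $\nu/n\to1$ in mean. Replacing $\nu$ by
$\lfloor n\rfloor$ changes the sum by a term of mean square
$\av{|\nu-\lfloor n\rfloor|}{\rm Var}\,\varphi=o(k)$. By Lyapunov's theorem,
$(K-\alpha Q)/\sqrt{ck}$ is asymptotically standard normal. Since $K/ck$ and
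$\alpha Q/ck$ tend to one in probability, Eq.~(\ref{clt}) follows. $\square$

The same proof gives Eq.~(\ref{clt}) for $K^\circ/Q^\circ$. At these
thresholds, hiding the events does not even increase the asymptotic variance.

For given $\gamma$, $w$ and $p$, the bound $O_P(b(u_*))$ is uniform over
models in which $\alpha$, $1/\alpha$, $c$, $1/c$ and $C_0$ are bounded and
(A) holds uniformly. It can be compared with the following limit on all
methods.

\emph{Result 4. Fix $\alpha>0$ and $0<\gamma\le a$, and let
$\Delta=(\alpha/2)n^{-\gamma/(\alpha+2\gamma)}$. There are two models with
indices $\alpha$ and $\alpha+\Delta$, obeying Eq.~(\ref{tail}) with constants
bounded in $N$, as well as (A) and (B), with this property. In one of them,
any estimate errs by at least $\Delta/2$ with probability at least $1/4$,
even if it is given $L_1,\dots,L_\nu$.}

\emph{Proof.} In both models take $r=0$ and $V_j=\pm1$ with equal
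probabilities, independently of the lengths. Let $L=\lceil W\rceil-1$, where
$W>1$ has survival probability $F_0(x)=x^{-\alpha}$ in the first model.
Compute $n$ and $u_*$ for this model, so that
$\Delta=(\alpha/2)u_*^{-\gamma}$. In the second model let $F_1=F_0$ for
$x\le u_*$, and $F_1(x)=u_*^\Delta x^{-\alpha-\Delta}$ for $x>u_*$. For
$x\le u_*$,
\begin{align*}
|F_1(x)-u_*^\Delta x^{-\alpha-\Delta}|
&\le u_*^\Delta x^{-\alpha-\Delta}\,\Delta\ln(u_*/x)\\
&\le\frac{\alpha}{2\gamma}\,u_*^\Delta x^{-\alpha-\Delta-\gamma}.
\end{align*}
As $N^\Delta\to1$ and $\Psi(u)=F(1+\lfloor u\rfloor)$, both models obey
Eq.~(\ref{tail}) with bounded constants, and their values of $n$ are
asymptotically equal.

The two laws of $W$ differ only above $u_*$, where $\ln(W/u_*)$ is exponential
with rate $\alpha$ or $\alpha+\Delta$. The relative entropy of the first law
of $L$ with respect to the second is thus at most
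\[
u_*^{-\alpha}\Big[\frac\Delta\alpha-\ln\Big(1+\frac\Delta\alpha\Big)\Big]
\le\frac{u_*^{-\alpha}\Delta^2}{2\alpha^2}=\frac1{8n}.
\]
By Wald's identity and Eq.~(\ref{nu}), the relative entropy of all the data is
at most $1/4$. By Pinsker's inequality their total variation distance is below
$1/2$. The two error probabilities of any test between the models therefore
add up to more than $1/2$. Applying this to the test that selects the index
closer to the estimate proves the claim. $\square$

The markers also decide whether hidden events are present at all. If $V$ is
constant, (A) implies that with probability tending to one there is no marker,
whatever the value of $H$. Under Eq.~(\ref{tail}), (A) and (B) there is at
least one, with probability tending to one. Indeed, $P(\nu\le m)\le m/n\to0$,
and on $\Omega\cap\{\nu>m\}$ some good $j\le M$ has $t_j\le N-w$.

The same good index yields the second coordinate, $\epsilon$, of the
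diagnostic plane of Ref.~\cite{source}. In the mixture model the averages of
$V(t)$ over $w$ consecutive sites lie in $[0,\epsilon]$. Both extremes are
attained, on the two sides of $t_j$. By Hoeffding's inequality, the largest
minus the smallest such average of $\xi$ equals
$\epsilon+O_P(\sqrt{\ln N/w})$. This is a consistent estimate, whereas the
correlation at lag one determines $\epsilon^2$ only up to a model-dependent
factor.

In conclusion, the index of the genuine events can be recovered for every
$\mu'>1$ through any pseudo events that obey (A). For the waiting-time law of
Ref.~\cite{source} with $\mu'>2$, the error is $N^{-1/(\mu'+1)+o(1)}$. The
exponent is optimal over the class of Eq.~(\ref{tail}) with $\gamma=1$. We
have not shown that the factor $N^{o(1)}$ is necessary, and a faster rate may
be possible if the exact form of $\Psi$ is assumed. The results are asymptotic.
In the examples $m$ is of order $w^{2\alpha}\ln N$, so our bounds give no
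useful numerical guarantee for a one-day ECG. We have analyzed no data, and
the clinical separation reported in Ref.~\cite{source} is not retested here.

As to earlier work, the insensitivity of DE to short-range noise was argued
heuristically in Ref.~\cite{chf}, and applied to heartbeats again in
Ref.~\cite{bohara}. The effects of noise and of imperfect event detection on
diffusion scaling are studied in Refs.~\cite{noisy,cafiso}. The current form
of the method counts stripe crossings, and is reported to remove fractional
Brownian contributions~\cite{mdea}. Result 1 concerns the sequence of 0's and
1's produced by that step. It shows that a Gaussian component survives if it
modulates the crossing probability as in Eq.~(\ref{bern}). That long memory
and regime switching can mimic each other is well known~\cite{diebold}, and
Ref.~\cite{berkes} gives tests separating long memory from changes in the mean.

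The signal $V(t)$ is a renewal-reward process~\cite{taqqu,hsieh}. The closest
rigorous rate known to us is that of Fa\"y, Roueff and Soulier~\cite{frs}. They
treat a related model with overlapping epochs and no noise, and measure
$\alpha$ through wavelet variances. For $1<\alpha<2$ and discrete observations
their rate is $N^{-\gamma'/(\alpha+2\gamma')}$ with $\gamma'\le2-\alpha$. It
is $N^{-(2-\alpha)/(4-\alpha)}$ even for an exact Pareto law, and they leave
the best possible rate open. At the value $\mu'=2.41$ simulated in
Ref.~\cite{source}, this exponent is $0.23$ and ours is $0.29$. As
$\mu'\to3$, it vanishes and ours tends to $1/4$. Our results settle the
corresponding question for non-overlapping epochs, with noise, up to the factor
noted above.

Two of our tools are classical. The ratio $K/Q$ is Hill's
estimator~\cite{hill}. Its optimal rate for directly observed samples is due
to Hall and Welsh~\cite{hall}, whose two-point argument is adapted in
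Result 4. The filter $D_t$ is the moving-sum statistic of change-point
analysis~\cite{mosum}, where it locates changes that are farther apart than
the window. Here most changes are much closer than that. The new step is
Result 2, which shows that the long gaps can still stand in for the hidden
waiting times.

\begin{thebibliography}{99}
\bibitem{source} P. Allegrini, P. Grigolini, P. Hamilton, L. Palatella, and
G. Raffaelli, Phys. Rev. E {\bf 65}, 041926 (2002); cond-mat/0107597.
\bibitem{de} N. Scafetta, P. Hamilton, and P. Grigolini, Fractals {\bf 9},
193 (2001); P. Grigolini, L. Palatella, and G. Raffaelli, Fractals {\bf 9},
439 (2001).
\bibitem{chf} P. Allegrini \emph{et al.}, cond-mat/0209038.
\bibitem{bohara} G. Bohara, D. Lambert, B. J. West, and P. Grigolini,
Phys. Rev. E {\bf 96}, 062216 (2017).
\bibitem{noisy} P. Paradisi and P. Allegrini, Chaos Solitons Fractals
{\bf 81}, 451 (2015).
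\bibitem{cafiso} M. Cafiso and P. Paradisi, Chaos Solitons Fractals
{\bf 208}, 118264 (2026).
\bibitem{mdea} G. Culbreth, B. J. West, and P. Grigolini, Entropy {\bf 21},
178 (2019); G. Culbreth, J. Baxley, and D. Lambert, arXiv:2311.11453.
\bibitem{diebold} F. X. Diebold and A. Inoue, J. Econometrics {\bf 105},
131 (2001).
\bibitem{berkes} I. Berkes, L. Horv\'ath, P. Kokoszka, and Q.-M. Shao,
Ann. Statist. {\bf 34}, 1140 (2006).
\bibitem{taqqu} M. S. Taqqu and J. B. Levy, in \emph{Dependence in
Probability and Statistics} (Birkh\"auser, Boston, 1986), p. 73.
\bibitem{hsieh} M.-C. Hsieh, C. M. Hurvich, and P. Soulier, arXiv:0705.2701.
\bibitem{frs} G. Fa\"y, F. Roueff, and P. Soulier, Bernoulli {\bf 13},
473 (2007).
\bibitem{hill} B. M. Hill, Ann. Statist. {\bf 3}, 1163 (1975).
\bibitem{hall} P. Hall and A. H. Welsh, Ann. Statist. {\bf 12}, 1079 (1984).
\bibitem{mosum} B. Eichinger and C. Kirch, Bernoulli {\bf 24}, 526 (2018).
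\end{thebibliography}
\end{document}
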